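\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\rk}{\operatorname{rk}}

\title{The query complexity of testing short order patterns on hypergrids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function $f\colon[n]^d\to\R$ is $\pi$-free, for a permutation $\pi$ of $[k]$, if no chain of $k$ grid points carries values ordered as in $\pi$. Chandramouleeswaran, Newman, Pelleg, and Varma showed that, for nonmonotone $\pi$ of length $3$ and $d=2$, the one-sided query complexity of testing $\pi$-freeness lies between $\Omega(\sqrt n)$ and $n^{4/5+o(1)}$ for adaptive testers, and between $\Omega(n)$ and $O(n^{4/3})$ for nonadaptive ones.

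We determine the exponents in every dimension. For nonmonotone $\pi$ of length $3$ and a small constant proximity parameter, the adaptive complexity is $\widetilde\Theta(\sqrt n)$ for $d=2$ and $\Theta(n^{(d-1)/2})$ for every $d\ge3$. The nonadaptive complexity is $\Theta(n^{d/2})$ for every $d$. Our testers have one-sided error, and our lower bounds allow two-sided error. The adaptive tester follows a thin band of values down a randomly pruned tree of dyadic cubes.

We also answer two questions about longer patterns. In every fixed dimension, monotone patterns of any fixed length can be tested nonadaptively with $\operatorname{polylog} n$ queries. Moreover, every pattern of length $k$ can be tested in Hamming distance with $O(n^{d-1/k})$ queries, which is sublinear in the size of the domain.
\end{abstract}

\section{Introduction}

Pattern avoidance describes a numerical dataset through the relative orders that never occur in it. It characterizes the sequences sortable with one stack~\cite{Knu68}, and it has a rich extremal theory~\cite{MT04}. In property testing~\cite{RS96,GGR98}, it is a natural generalization of monotonicity, which is the avoidance of a decreasing pair.

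Write $x\preceq y$ if $x_i\le y_i$ for all $i\in[d]$, and $x\prec y$ if also $x\ne y$. For $\pi\in\Sk_k$, a \emph{$\pi$-appearance} in $f\colon[n]^d\to\R$ is a chain $x^{(1)}\prec\dots\prec x^{(k)}$ such that $f(x^{(i)})<f(x^{(j)})$ whenever $\pi(i)<\pi(j)$. The function is \emph{$\pi$-free} if it has no such chain. It is \emph{$\eps$-far} from $\pi$-free if it differs from every $\pi$-free function on at least $\eps n^d$ points. An \emph{$\eps$-tester} queries $f$, accepts $\pi$-free functions, and rejects $\eps$-far ones, each with probability at least $2/3$. It has \emph{one-sided error} if it never rejects a $\pi$-free function, and it is \emph{nonadaptive} if it fixes its queries before seeing any answer.

On the line, all patterns of length $3$ have polylogarithmic adaptive testers~\cite{NRRS19}. Chandramouleeswaran, Newman, Pelleg, and Varma~\cite{CNPV25} discovered that this fails on $[n]^2$. There, $(1,2,3)$-freeness remains polylogarithmic, but one-sided testing of $(1,3,2)$-freeness takes $\Omega(\sqrt n)$ queries. Their best tester for the latter property makes $n^{4/5+o(1)}$ queries. They asked for the optimal bounds, for testers in higher dimensions, and for testers for longer patterns.

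\subsection{Our results}

Throughout, $d$ and $k$ are fixed, and implicit constants may depend on them. Table~\ref{tab} compares our bounds with earlier ones.

\paragraph{Nonmonotone patterns of length three.}
Our main result is the following tester.

\begin{theorem}\label{thm:ad}
Let $\pi\in\Sk_3$ be nonmonotone. There is an adaptive one-sided error $\eps$-tester for $\pi$-freeness of functions $f\colon[n]^d\to\R$ whose query complexity is
\[
O\bigl(\eps^{-16}\sqrt n\,\log^{O(1)}n\bigr)\ \text{ if } d=2,
\qquad\text{and}\qquad
O\bigl(\eps^{-16}\,n^{(d-1)/2}\bigr)\ \text{ if } d\ge3 .
\]
\end{theorem}

\paragraph{Adaptivity vs.\ nonadaptivity.}
Giving up adaptivity costs a factor of about $\sqrt n$, whatever the dimension.

\begin{theorem}\label{thm:na}
Let $\pi\in\Sk_3$ be nonmonotone and $d\ge1$. There is a nonadaptive one-sided error $\eps$-tester for $\pi$-freeness of functions $f\colon[n]^d\to\R$ with query complexity $O(\eps^{-6}n^{d/2})$.
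\end{theorem}

\begin{theorem}\label{thm:lb}
Let $\pi\in\Sk_3$ be nonmonotone and $\eps\le2^{-3d-1}$. Every $\eps$-tester for $\pi$-freeness on $[n]^d$, even with two-sided error, makes $\Omega(n^{(d-1)/2})$ queries. Every nonadaptive one makes $\Omega(n^{d/2})$ queries.
\end{theorem}

For fixed small $\eps$, the bounds thus match up to constant factors, except that a polylogarithmic gap remains for adaptive testers when $d=2$. The one-sided, two-dimensional case of Theorem~\ref{thm:lb} is due to~\cite{CNPV25}, where the adaptive bound $\Omega(n^{(d-1)/2})$ is also announced. A remark there suggests a nonadaptive bound of $\Omega(n^{d-1})$; Theorem~\ref{thm:na} rules this out for $d\ge3$.

\paragraph{Longer patterns.}
The next theorem was known for $d=1$~\cite{NRRS19}, for $k=2$~\cite{CS13}, and for $(k,d)=(3,2)$~\cite{CNPV25}.

\begin{theorem}\label{thm:mono}
Let $\pi\in\Sk_k$ be monotone. There is a nonadaptive one-sided error $\eps$-tester for $\pi$-freeness on $[n]^d$ with query complexity $O(\eps^{-k}\log^{2d(k-1)}n)$.
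\end{theorem}

For some patterns of length $4$, the Hamming distance to $\pi$-freeness can be much larger than the number of points whose deletion destroys all appearances~\cite{CNPV25}. For this reason it was left open whether all patterns have sublinear testers, even on $[n]^2$. They do.

\begin{theorem}\label{thm:all}
For every $\pi\in\Sk_k$, there is a nonadaptive one-sided error $\eps$-tester for $\pi$-freeness on $[n]^d$ with query complexity $O(\eps^{-1/k}n^{d-1/k})$.
\end{theorem}

\begin{table}[ht]
\centering
\caption{Query complexity for constant $\eps$. The earlier lower bounds are for one-sided error.}\label{tab}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
Setting & Proved in \cite{CNPV25} & This paper\\ \hline
$(1,3,2)$, adaptive, $d=2$ & $\Omega(\sqrt n)$, \ $n^{4/5+o(1)}$ & $\widetilde\Theta(\sqrt n)$\\
$(1,3,2)$, adaptive, $d\ge3$ & $O(n^{2d/3})$ & $\Theta(n^{(d-1)/2})$\\
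$(1,3,2)$, nonadaptive, $d=2$ & $\Omega(n)$, \ $O(n^{4/3})$ & $\Theta(n)$\\
$(1,3,2)$, nonadaptive, $d\ge3$ & $O(n^{2d/3})$ & $\Theta(n^{d/2})$\\ \hline
Monotone patterns & $\operatorname{polylog}n$ for $k=3$, $d=2$ & $\operatorname{polylog}n$ for all $k,d$\\
All patterns of length $k\ge4$ & --- & $O(n^{d-1/k})$\\ \hline
\end{tabular}
\end{table}

\subsection{Related work}

Newman, Rabinovich, Rajendraprasad, and Sohler~\cite{NRRS19} introduced pattern freeness testing on the line. Ben-Eliezer and Canonne~\cite{BC18} determined the worst-case nonadaptive one-sided complexity over patterns of each length; the case $d=1$ of Theorem~\ref{thm:na} is theirs, with a better dependence on $\eps$. For monotone patterns on the line, optimal bounds appear in~\cite{BCLW19,BLW22}. Newman and Varma~\cite{NV24} test every fixed pattern on the line with $n^{o(1)}$ queries. Recently, Chandramouleeswaran, Mishra, and Varma~\cite{CMV26} obtained bounds in terms of the number of distinct values of the array. On hypergrids, monotonicity has complexity $\Theta(\log n)$ for fixed $d$ and $\eps$~\cite{CS13,CS14}. We know of no earlier improvement of the bounds in~\cite{CNPV25}.

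Several of our tools have precedents. Sorting appearances by dyadic scale, and replacing one of their points by a random point of more extreme value, come from~\cite{NRRS19} and were brought to hypergrids in~\cite{CNPV25}. The principle that one either finds a pattern quickly or can search as if the data were sorted underlies the adaptive tester of~\cite{NRRS19}. Our monotone envelope is a relative of the local monotonicity filters of Saks and Seshadhri~\cite{SS10} and of transitive-closure spanners~\cite{BGJRW12}. Our collision estimate uses the second moment method for percolation on trees, as in Lyons~\cite{Lyo90}. The lower bounds adapt the intersection-search instances of~\cite{NRRS19,CNPV25}.

\subsection{Technical ideas and challenges}

\paragraph{From three points to two.}
In a $(1,3,2)$-appearance $(x,y,z)$, the point $x$ can be replaced by any point below $y$ with a smaller value. A few samples at the right scale usually provide one. What remains is a collision problem: each $y$ defines an interval of values, and we look for a $z$ whose value falls in it. The birthday paradox then gives $n^{d/2}$ queries. The scales are unknown, but at unfavorable scales each interval contains many values. The resulting saving pays for trying all scales.

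\paragraph{Searching a window.}
To use adaptivity, we cut the values into about $n$ \emph{windows} of about $n^{d-1}$ points each, and look for a collision inside one window. This needs $n^{(d-1)/2}$ samples from the window, at constant cost per sample. We obtain them by walking down the tree of dyadic cubes. If two comparable cubes both have values on both sides of the lower end of the window, we get a $(1,3,2)$-appearance, and a local check suffices to exclude this. So we may assume that only $O((n/t)^{d-1})$ cubes of side $t$ meet the window.

\paragraph{Pruning the tree.}
We prune at random, so that a cube of side $t$ survives with probability proportional to $t^\theta$. If $\theta<d-1$, the cost is dominated by the leaves. If $\theta>d/2$, the surviving leaves are independent enough for a birthday argument. Both hold for a suitable $\theta$ exactly when $d\ge3$. For $d=2$ we must take $\theta=1$, and we lose logarithmic factors.

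\subsection{Conclusions and open directions}

The polynomial order of the query complexity is now known for all patterns of length $3$ in all dimensions. We leave the following questions open.
\begin{enumerate}
\item \textbf{The plane.} Is the polylogarithmic factor in Theorem~\ref{thm:ad} needed when $d=2$?
\item \textbf{The proximity parameter.} We have not optimized the powers of $1/\eps$. What are the right ones?
\item \textbf{Longer patterns.} Do $O(\log n)$ adaptive queries suffice for monotone patterns on hypergrids? What are the exponents for nonmonotone patterns of length $4$ or more? We do not claim that Theorem~\ref{thm:all} is tight.
\end{enumerate}

\subsection{Organization}

Section~\ref{sec:pre} collects basic facts and proves Theorem~\ref{thm:all}. Section~\ref{sec:env} constructs the monotone envelope, and Section~\ref{sec:mono} deduces Theorem~\ref{thm:mono}. Theorems~\ref{thm:ad} and~\ref{thm:na} are proved in Section~\ref{sec:132}, and Theorem~\ref{thm:lb} in Section~\ref{sec:lb}.

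\section{Preliminaries}\label{sec:pre}

We assume $n,k\ge2$ and write $N=n^d$, $W=n^{d-1}$, and $\one=(1,\dots,1)$. Logarithms are to base $2$. When $n$ is a power of two, a \emph{dyadic interval} is a set $\{jt+1,\dots,(j+1)t\}\subseteq[n]$ with $t$ a power of two. A \emph{dyadic box} is a product of $d$ dyadic intervals, and a \emph{cube} of side $t$ is a dyadic box whose sides all have length $t$. The cubes form a tree under inclusion. A \emph{diagonal} is a maximal sequence $Q,\,Q+t\one,\,Q+2t\one,\dots$ of cubes of side $t$. The cubes of side $t$ split into at most $d(n/t)^{d-1}$ diagonals.

Reflecting the domain and negating the values preserve distances. So it suffices to treat $(1,3,2)$ among nonmonotone patterns of length $3$, and $(1,\dots,k)$ among monotone patterns. Since the values in an appearance are distinct, it is enough to check that its points form a chain under $\preceq$. This gives the following.

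\begin{observation}\label{obs:comp}
If $\sigma$ is an order-preserving map between grids, then $\sigma$ maps every $\pi$-appearance in $f\circ\sigma$ to a $\pi$-appearance in $f$.
\end{observation}

A \emph{sample of size $s$} from a set consists of $s$ independent uniform elements.

\begin{lemma}\label{lem:sample}
Let $\phi\colon B\to\R\cup\{\pm\infty\}$, and let $S$ be a sample of size $s$ from the finite set $B$. The expected number of $x\in B$ with $\phi(x)>\max_S\phi$ is at most $|B|/s$. The same holds for $\phi(x)<\min_S\phi$.
\end{lemma}

\begin{proof}
Add a uniform $x$ to the sample. At most one of the $s+1$ points has a value strictly larger than all the others. By symmetry, $x$ is this point with probability at most $1/(s+1)$.
\end{proof}

\subsection{Deletion and Hamming distances}

A \emph{matching} is a set of pairwise disjoint appearances. The first claim is from~\cite[Section 2.1]{CNPV25}; we include its short proof.

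\begin{claim}\label{clm:match}
If $\pi(1)=1$ and $f$ is $\eps$-far from $\pi$-free, then $f$ has a matching of size at least $\eps N/k$.
\end{claim}

\begin{proof}
Let $S$ be the set of points of a maximal matching, so that $S$ meets every appearance. Put $\mu(p)=\min\{f(q):q\preceq p,\ q\notin S\}$, where $\min\emptyset=1+\max f$. Let $f^*$ equal $\mu$ on $S$ and $f$ elsewhere. Then $\mu$ is nonincreasing and $\mu\le f^*$.

Suppose that $x^{(1)},\dots,x^{(k)}$ is an appearance in $f^*$. For $i\ge2$ we have $f^*(x^{(i)})>f^*(x^{(1)})\ge\mu(x^{(i)})$, so $x^{(i)}\notin S$. Also $\mu(x^{(1)})<f(x^{(2)})$, so $\mu(x^{(1)})=f(q)$ for some $q\preceq x^{(1)}$ outside $S$. Replacing $x^{(1)}$ by $q$ gives an appearance in $f$ that avoids $S$, a contradiction. Hence $f^*$ is $\pi$-free and $|S|\ge\eps N$.
\end{proof}

A weaker statement holds for every pattern.

\begin{claim}\label{clm:weak}
For every $\pi\in\Sk_k$, if $f$ is $\eps$-far from $\pi$-free, then $f$ has a matching of size at least $\eps n/k$.
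\end{claim}

\begin{proof}
Let $S$ be as above and suppose that $|S|<\eps n$. Let $T\subsetneq[n]$ be the set of first coordinates of points of $S$. Define $\sigma(i)$ as the largest element of $[n]\setminus T$ that is at most $i$, or as the least element of $[n]\setminus T$ if there is none. Then $\sigma$ is nondecreasing and fixes $[n]\setminus T$. By Observation~\ref{obs:comp}, an appearance in $f^*(x)=f(\sigma(x_1),x_2,\dots,x_d)$ would give an appearance in $f$ that avoids $S$. So $f^*$ is $\pi$-free. It differs from $f$ on at most $|T|n^{d-1}<\eps N$ points, a contradiction.
\end{proof}

For $d=2$, the loss of a factor $n$ between the two distances agrees with the example in~\cite[Section 2.1]{CNPV25}.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Select each point independently with probability $\rho=\min\{1,(2k/(\eps n))^{1/k}\}$. Accept if more than $10\rho N$ points are selected. Otherwise query them, and reject if they contain an appearance. If $f$ is $\eps$-far, then by Claim~\ref{clm:weak} the selected points contain no appearance with probability at most $e^{-2}$. The total error is at most $e^{-2}+1/10<1/3$.
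\end{proof}

\begin{remark}\label{rem:pad}
In Sections~\ref{sec:env}--\ref{sec:132} we assume that $n$ is a power of two, and we show how to detect an appearance when $f$ has a matching $M$ of size at least $\eps N$. This suffices. Apply Claim~\ref{clm:match}, and extend $f$ to the next power of two by $x\mapsto f(\min(x_1,n),\dots,\min(x_d,n))$. By Observation~\ref{obs:comp}, the extension of a $\pi$-free function is $\pi$-free. The parameter $\eps$ changes by a factor of at most $k2^d$.
\end{remark}

\section{Monotone envelopes over high dimensions}\label{sec:env}

The function $x\mapsto\max_{x'\preceq x}\phi(x')$ is monotone and dominates $\phi$, but it is expensive to evaluate. We construct a cheap substitute that is still exactly monotone. Let $\lambda=(1+\log n)^d$ be the number of shapes of dyadic boxes.

\begin{lemma}\label{lem:env}
Let $\phi\colon[n]^d\to\R\cup\{\pm\infty\}$ and let $s$ be a positive integer. There is a random function $\overline\phi$ on $[n]^d$, the \emph{upper envelope with parameter $s$}, with the following properties.
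\begin{enumerate}[label=(\alph*)]
\item $\overline\phi$ is nondecreasing.
\item $\overline\phi(x)$ can be computed from the values of $\phi$ on at most $2^d\lambda s$ points, whose locations do not depend on $\phi$. These include a point $x'$ with $\phi(x')=\overline\phi(x)$, and a point $x''\preceq x$ with $\phi(x'')\ge\overline\phi(x)$.
\item The expected number of $x$ with $\overline\phi(x)<\phi(x)$ is at most $\lambda N/s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw a sample $S_B$ of size $s$ from every dyadic box $B$. With $B,B'$ ranging over dyadic boxes, put
\[
\psi(B)=\min_{B'\supseteq B}\ \max_{S_{B'}}\phi,
\qquad
\overline\phi(x)=\max\bigl\{\psi(B):B\subseteq[x_1]\times\dots\times[x_d]\bigr\}.
\]
Part (a) is immediate.

Since $\psi$ is nondecreasing under inclusion, only maximal boxes $B$ matter in the definition of $\overline\phi(x)$. These are products of maximal dyadic subintervals of the sets $[x_i]$. There are at most $1+\log n$ such subintervals of $[x_i]$, and a dyadic interval that strictly contains one of them contains $x_i$. So at most $2(1+\log n)$ intervals in each coordinate, and at most $2^d\lambda$ boxes $B'$, are involved. The result is one of the sampled values. If $B$ attains the maximum, then $\max_{S_B}\phi\ge\psi(B)=\overline\phi(x)$, and every point of $S_B$ is $\preceq x$. This proves (b).

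Finally, $\overline\phi(x)\ge\psi(\{x\})$. So $\overline\phi(x)<\phi(x)$ implies $\phi(x)>\max_{S_B}\phi$ for some $B\ni x$. The boxes of each shape partition the grid, and (c) follows from Lemma~\ref{lem:sample}.
\end{proof}

The \emph{lower envelope} $\underline\phi=-\overline{(-\phi)}$ is nonincreasing and satisfies (b) and (c) with the inequalities between values reversed.

\section{Testing \texorpdfstring{$(1,\dots,k)$}{(1,...,k)}-freeness}\label{sec:mono}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Let $s=\lceil2k\lambda/\eps\rceil$ and $f_1=f$. For $j<k$, take a lower envelope $\underline{f_j}$ with parameter $s$ and fresh samples, and define
\[
f_{j+1}(x)=\begin{cases}f(x)&\text{if }\underline{f_j}(x)<f(x),\\ +\infty&\text{otherwise.}\end{cases}
\]
The test picks a uniform $x$ and rejects if $f_k(x)<\infty$. By Lemma~\ref{lem:env}(b), it makes at most $(1+2^d\lambda s)^{k-1}$ nonadaptive queries. By the same item and induction, $f_j(x)<\infty$ implies that $x$ is the last point of a $(1,\dots,j)$-appearance. So the error is one-sided.

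Call $(x^{(1)},\dots,x^{(k)})\in M$ \emph{intact} if $\underline{f_j}(x^{(j)})\le f_j(x^{(j)})$ for all $j<k$. By Lemma~\ref{lem:env}(c), in expectation at most $k\lambda N/s\le\eps N/2$ members of $M$ are not intact. In an intact appearance, $f_j(x^{(j)})=f(x^{(j)})$ for all $j$. This follows by induction from
\[
\underline{f_j}(x^{(j+1)})\le\underline{f_j}(x^{(j)})\le f_j(x^{(j)})=f(x^{(j)})<f(x^{(j+1)}).
\]
Thus the test rejects with probability at least $\eps/2$. We repeat it independently $O(1/\eps)$ times.
\end{proof}

\section{Testing \texorpdfstring{$(1,3,2)$}{(1,3,2)}-freeness}\label{sec:132}

\subsection{Preliminaries}

Both of our testers solve the following problem.

\begin{problem}[Stabbing]
We are given oracle access to functions $g,h,u\colon[n]^d\to\R$ with $g\le h$. The goal is to find a \emph{witness}, which is either
\begin{enumerate}[label=(\Roman*)]
\item points $y\preceq y'$ and $z$ with $g(y)<u(z)<h(y')$, or
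\item points $y$ and $z\preceq z'$ with $g(y)<u(z')<u(z)$.
\end{enumerate}
For $0<\delta\le1$ and $1\le m\le N$, the instance is \emph{$(\delta,m)$-rich} if there is a bipartite graph $E\subseteq[n]^d\times[n]^d$, with maximum degree at most $m$ and at least $\delta mN$ edges, such that $g(y)<u(z)<h(y)$ for all $(y,z)\in E$.
\end{problem}

Every edge of $E$ is a witness of kind (I), with $y'=y$. We call a query to $g$, $h$, or $u$ an \emph{evaluation}, to distinguish it from a query to $f$.

\paragraph{Types of appearances.}
For $t\in\{1,2,4,\dots,n/2\}$, a \emph{$t$-pair} consists of the left and right halves of a dyadic interval of length $2t$. A \emph{$0$-pair} is $(\{p\},\{p\})$ for some $p\in[n]$. For $a\in\{0,1,2,4,\dots,n/2\}^d$, an \emph{$a$-pair} is a pair $(X,Y)$ of boxes whose $i$th sides form an $a_i$-pair for each $i$. Both boxes have side lengths $\bar a_i=\max(a_i,1)$ and volume $|a|=\prod_i\bar a_i$, and $x\preceq y$ for all $x\in X$ and $y\in Y$. For fixed $a$, the boxes $X$ are pairwise disjoint, and so are the boxes $Y$.

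Whenever $x\preceq y$, there are a unique $a$ and a unique $a$-pair with $(x,y)\in X\times Y$. An appearance $(x,y,z)$ has \emph{type} $\tau=(a,b)$ if $a$ corresponds in this way to $(x,y)$, and $b$ to $(y,z)$. Put
\[
m_\tau=\prod_{i=1}^d\min(\bar a_i,\bar b_i)\cdot\frac n{\bar b_i},
\qquad
\eta_\tau=\frac{\eps}{(\log 4m_\tau)^{2d+2}} .
\]
Note that $m_\tau$ is a power of two between $1$ and $N$.

\begin{claim}\label{clm:types}
For some type $\tau$, the matching $M$ has at least $\eta_\tau N$ appearances of type $\tau$. Moreover, for all constants $C,c>0$,
\begin{equation}\label{eq:sum}
\sum_\tau\eta_\tau^{-C}m_\tau^{-c}=O(\eps^{-C}).
\end{equation}
\end{claim}

\begin{proof}
The $i$th factor of $m_\tau$ is at least $\max(\bar a_i,n/\bar b_i)$. So $m_\tau=2^j$ leaves at most $j+2$ choices for each $a_i$ and each $b_i$, and there are at most $(j+2)^{2d}$ such types. Hence $\sum_\tau\eta_\tau\le\eps\sum_{j\ge0}(j+2)^{-2}<\eps$, which gives the first statement. The sum in~\eqref{eq:sum} is at most $\eps^{-C}\sum_j(j+2)^{2d+C(2d+2)}2^{-cj}$.
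\end{proof}

\begin{lemma}\label{lem:red}
Given a type $\tau$ and $\eta\in(0,1]$, one can define a random stabbing instance, without querying $f$, such that:
\begin{enumerate}[label=(\alph*)]
\item each evaluation takes $O(1/\eta)$ queries to $f$, whose locations do not depend on $f$;
\item if the instance has a witness, then $f$ has a $(1,3,2)$-appearance;
\item if $M$ has at least $\eta N$ appearances of type $\tau$, then the instance is $(\eta^2/32,m_\tau)$-rich with probability at least $\eta/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau=(a,b)$. For each $a$-pair $(X,Y)$, draw a sample $S_X$ of size $\lceil2/\eta\rceil$ from $X$. For $y\in Y$, let $\gamma(y)$ be the minimum of $f$ on $S_X\cup\{y\}$. If $y$ lies in no such $Y$, let $\gamma(y)=f(y)$. In all cases, $\gamma(y)=f(x)$ for some $x\preceq y$.

Choose a uniform $b$-pair $(L,R)$. Let $\sigma_L\colon[n]^d\to L$ and $\sigma_R\colon[n]^d\to R$ be the order-preserving maps that contract runs of $n/\bar b_i$ consecutive values of the $i$th coordinate. All their fibers have size $\kappa=N/|b|$. Define
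\[
g=\gamma\circ\sigma_L,\qquad h=f\circ\sigma_L,\qquad u=f\circ\sigma_R .
\]
Then $g\le h$, and (a) holds. For (b), let $x\preceq\sigma_L(y)$ satisfy $f(x)=g(y)$. A witness of kind (I) gives the appearance $(x,\sigma_L(y'),\sigma_R(z))$, and one of kind (II) gives $(x,\sigma_R(z),\sigma_R(z'))$.

For (c), call $(x,y,z)\in M$ \emph{anchored} if it has type $\tau$ and $\min_{S_X}f\le f(x)$, where $(X,Y)$ is the $a$-pair of $(x,y)$. By Lemma~\ref{lem:sample}, the expected number of anchored appearances is at least $\eta N/2$. Let $r$ count those with $(y,z)\in L\times R$. There are at most $N/|b|$ choices of $(L,R)$, so $\E r\ge\eta|b|/2$. Since $r\le|b|$, we have $r\ge\eta|b|/4$ with probability at least $\eta/4$. Assume this.

Partition $L$ into \emph{cells}, the dyadic boxes with sides $\min(\bar a_i,\bar b_i)$. Each has volume $c=m_\tau/\kappa$. Take two of our $r$ appearances, $(x,y,z)$ and $(x',y',z')$, possibly equal. If $y$ and $y'$ lie in the same cell and $f(z')\le f(z)$, join $y$ to $z'$ by an edge. The two appearances have the same $a$-pair, so
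\[
\gamma(y)\le f(x')<f(z')\le f(z)<f(y).
\]
The resulting graph on $L\times R$ has degrees at most $c$. If the $i$th cell accounts for $r_i$ of the appearances, the number of edges is at least
\[
\frac12\sum_ir_i^2\ \ge\ \frac{r^2c}{2|b|}\ \ge\ \frac{\eta^2c|b|}{32}.
\]
Its preimage under $\sigma_L\times\sigma_R$ has degrees at most $c\kappa=m_\tau$, and it has at least $\kappa^2\eta^2c|b|/32=\eta^2m_\tau N/32$ edges.
\end{proof}

\paragraph{From stabbing to testing.}
Suppose that an algorithm, given $\delta$ and $m$, makes at most $q(\delta,m)$ evaluations and finds a witness with probability at least $\xi(\delta)$ on every $(\delta,m)$-rich instance. For each type $\tau$, put $\delta_\tau=\eta_\tau^2/32$. Run the algorithm with parameters $(\delta_\tau,m_\tau)$ on $O(1/(\eta_\tau\xi(\delta_\tau)))$ independent instances from Lemma~\ref{lem:red} with $\eta=\eta_\tau$, and reject if a witness is found. By Claim~\ref{clm:types}, this is a one-sided error tester. It is nonadaptive if the algorithm is, and its query complexity is
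\begin{equation}\label{eq:total}
O\Bigl(\sum_\tau\frac{q(\delta_\tau,m_\tau)}{\eta_\tau^2\,\xi(\delta_\tau)}\Bigr).
\end{equation}

\subsection{A nonadaptive \texorpdfstring{$O(n^{d/2})$}{O(n\^{}(d/2))} tester}

\begin{proof}[Proof of Theorem~\ref{thm:na}]
Select each point on each side of $E$ independently with probability $\rho=(mN)^{-1/2}$. Give up if more than $16\delta^{-1}\sqrt{N/m}$ points are selected; this has probability at most $\delta/8$. Otherwise evaluate $g$, $h$, and $u$ at the selected points.

Let $X$ count the edges with both endpoints selected. Then $\E X\ge\delta$. An edge shares an endpoint with at most $2m$ others, and $m\rho\le1$. Hence $\E X^2\le(\E X)^2+3\E X$, and
\[
\Pr[X>0]\ge\frac{(\E X)^2}{\E X^2}\ge\frac\delta4 .
\]
So we may take $\xi(\delta)=\delta/8$ and $q(\delta,m)=O(\delta^{-1}\sqrt{N/m})$. By~\eqref{eq:total} and~\eqref{eq:sum}, the tester makes $O(\sqrt N\sum_\tau\eta_\tau^{-6}m_\tau^{-1/2})=O(\eps^{-6}\sqrt N)$ queries.
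\end{proof}

\subsection{The adaptive tester}

\begin{lemma}\label{lem:main}
There is an algorithm for stabbing with the following guarantees on $(\delta,m)$-rich instances. The bounds on the number of evaluations hold on all instances.
\begin{enumerate}[label=(\alph*)]
\item If $d\ge3$, it makes $O(\delta^{-4}\sqrt W\,m^{-1/20})$ evaluations and succeeds with probability $\Omega(\delta^3)$.
\item If $d=2$, it makes $O(\delta^{-4}\sqrt n\log^5n)$ evaluations and succeeds with probability $\Omega(\delta^3/\log^2n)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ad}, assuming Lemma~\ref{lem:main}]
For $d\ge3$, the bound~\eqref{eq:total} is $O(\sqrt W\sum_\tau\eta_\tau^{-16}m_\tau^{-1/20})$, which is $O(\eps^{-16}\sqrt W)$ by~\eqref{eq:sum}. For $d=2$ it is $O(\sqrt n\log^7n\sum_\tau\eta_\tau^{-16})$. In this case there are $O(\log^4n)$ types, and each has $\eta_\tau=\Omega(\eps/\log^6n)$.
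\end{proof}

The rest of this section proves Lemma~\ref{lem:main}. The variables $t,t'$ always range over $\{1,2,4,\dots,n\}$. Set
\begin{equation}\label{eq:par}
(\theta,\rho)=\begin{cases}(3d/5,\ W^{-1/2}m^{-1/20})&\text{if }d\ge3,\\ (1,\ W^{-1/2})&\text{if }d=2,\end{cases}
\qquad p_t=\min(1,\rho t^\theta).
\end{equation}
Then $p_1=\rho$, and $p_n=1$ because $m\le n^d$.

\subsubsection{The algorithm}

Let $s=\lceil160/\delta\rceil$. The \emph{setup} consists of the following random choices. Only the first makes evaluations at once; the other objects are evaluated when needed.

\begin{enumerate}
\item \textbf{Floor.} Let $v_*$ be the minimum of $g$ on a sample of size $s$ from $[n]^d$. A point $z$ is \emph{visible} if $u(z)>v_*$. Any $z\preceq z'$ with $z'$ visible and $u(z)>u(z')$ yield a witness of kind (II).

\item \textbf{Envelope.} Let $\overline u$ be an upper envelope of $u$ with parameter $\lambda s$.

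\item \textbf{Pivots and windows.} Let $r$ be the least power of two with $r^d\ge n$, and let $K=r^d$. Thus $n\le K<2^dn$. Choose one uniform point, a \emph{pivot}, in each of the $K$ cubes of side $n/r$. The values of $\overline u$ at the pivots are the \emph{pivot values}. By Lemma~\ref{lem:env}(b), each is a value of $u$. A \emph{window} is an interval $w=(v,v']$ between consecutive distinct pivot values. We include the two unbounded windows, with $v=-\infty$ and with $v'=+\infty$.

\item \textbf{Ranges.} From each cube $Q$ of side $t$, draw a sample $S_Q$ of size $s\log^2(2t)$. Let $I_h(Q)$ be the smallest closed interval containing $h(S_Q)$. Let $I_u(Q)$ be the smallest closed interval containing the $u$-values of the visible points of $S_Q$; it may be empty. For $\phi\in\{h,u\}$, let
\[
J_\phi(Q)=\bigcap_{Q'\supseteq Q}I_\phi(Q'),
\]
where $Q'$ ranges over $Q$ and its ancestors.
\end{enumerate}

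The pivots in one diagonal of cubes form a chain, and $\overline u$ is nondecreasing along it. By binary search in each of the at most $dr^{d-1}$ diagonals, we can find the nearest pivot value strictly above, or strictly below, any given number. By Lemma~\ref{lem:env}(b), the number of evaluations for such a \emph{pivot search} is
\begin{equation}\label{eq:pivot}
O\bigl(r^{d-1}\log n\cdot\lambda^2s\bigr)=O\bigl(\delta^{-1}W^{1/d}\log^{2d+1}n\bigr).
\end{equation}

Fix a window $w=(v,v']$ and $\phi\in\{h,u\}$. A cube $Q$ \emph{straddles} if $v$ lies in the interior of $I_\phi(Q)$. A cube $Q$ of side $t$ is \emph{in conflict} if it straddles and so does some cube $Q'=Q+t\omega$ with $\omega\in\{1,2\}^d$.

A conflict yields a witness, because every point of $Q$ precedes every point of $Q'$. Indeed, if $\phi=h$, there are $y\in S_Q$ and $y'\in S_{Q'}$ with $g(y)\le h(y)<v<h(y')$. As $v$ is a value of $u$, this is a witness of kind (I). If $\phi=u$, there are visible $z\in S_Q$ and $z'\in S_{Q'}$ with $u(z)>v>u(z')$, which give a witness of kind (II).

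A \emph{random pruning} tosses an independent coin for each cube of side $t<n$, with success probability $p_t/p_{2t}$. A cube is \emph{kept} if the coins of the cube and of all its ancestors succeed; the root is always kept. So a cube of side $t$ is kept with probability $p_t$, and a point with probability $\rho$.

After the setup, the algorithm runs three procedures.

\begin{description}
\item[A.] Pick a uniform $z$. If $z$ is visible and $\overline u(z)>u(z)$, then Lemma~\ref{lem:env}(b) provides $z''\preceq z$ with $u(z'')>u(z)$. Output the resulting witness of kind (II).

\item[B.] Pick a uniform $y$, and find the largest pivot value below $h(y)$. If it exists and exceeds $g(y)$, output the resulting witness of kind (I).

\item[C.] Choose uniformly among the $K$ pivots and one extra symbol. Let $v$ be the value of the chosen pivot, or $-\infty$ for the symbol. Find the window $w=(v,v']$ by a pivot search. For each $\phi\in\{h,u\}$, draw an independent random pruning and \emph{visit} the root, where visiting a cube $Q$ of side $t$ means the following.
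\begin{enumerate}[label=(\roman*)]
\item Evaluate $\phi$ on the samples of $Q$ and of the cubes $Q+t\omega$, $\omega\in\{1,2\}^d$. If $Q$ is in conflict, output a witness and halt.
\item If $J_\phi(Q)\cap w=\emptyset$, do nothing further with $Q$.
\item Otherwise, visit the kept children of $Q$ if $t>1$, and \emph{record} the point $Q$ if $t=1$.
\end{enumerate}
Finally, evaluate $g$ and $h$ at the points $y$ recorded for $h$, and $u$ at the points $z$ recorded for $u$. Output any pair with $g(y)<u(z)<h(y)$. The search is aborted if it exceeds a budget, specified in Section~\ref{sec:finish}.
\end{description}

\subsubsection{Finding a good window}

Fix the graph $E$. Call an edge $(y,z)$ \emph{sound} if
\[
z\text{ is visible},\qquad\overline u(z)\ge u(z),\qquad h(y)\in J_h(\{y\}),\qquad u(z)\in J_u(\{z\}).
\]
For a window $w=(v,v']$, let $Z_w=\{z:v<\overline u(z)<v'\}$.

\begin{claim}\label{clm:setup}
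With probability at least $1/2$ over the setup, at least $3\delta mN/4$ edges are sound and $\sum_w|Z_w|^2\le8NW$.
\end{claim}

\begin{proof}
If $(y,z)\in E$ and $z$ is not visible, then $g(y)<v_*$. By Lemma~\ref{lem:sample}, the expected number of such $y$ is at most $N/s$. By Lemma~\ref{lem:env}(c), the expected number of $z$ with $\overline u(z)<u(z)$ is at most $N/s$. Applying Lemma~\ref{lem:sample} to both ends of the range of every cube, the expected number of $y$ with $h(y)\notin J_h(\{y\})$ is at most
\[
\sum_t\frac{2N}{s\log^2(2t)}\le\frac{4N}s .
\]
The same bound holds for visible $z$ with $u(z)\notin J_u(\{z\})$. Here we apply Lemma~\ref{lem:sample} after giving the invisible points the value $-\infty$ for the upper end, and $+\infty$ for the lower end. Each point has degree at most $m$. So the expected number of unsound edges is at most $10mN/s\le\delta mN/16$, and this number exceeds $\delta mN/4$ with probability at most $1/4$.

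Next, fix $\overline u$ and list the points in nondecreasing order of $\overline u$. If two points lie in the same $Z_w$, then the segment of the list between them, including its ends, contains no pivot. A set $T$ of $j$ points contains no pivot with probability $\prod_Q(1-|T\cap Q|K/N)\le e^{-jK/N}$, where $Q$ ranges over the cubes of side $n/r$. Therefore
\[
\E\sum_w|Z_w|^2\le2N\sum_{j\ge1}e^{-jK/N}\le\frac{2N^2}K\le2NW .
\]
Markov's inequality completes the proof.
\end{proof}

From now on, fix a setup as in Claim~\ref{clm:setup}. Call a sound edge $(y,z)$ \emph{short} if $\overline u(z)=u(z)$ and no pivot value lies in $[u(z),h(y))$. A short edge satisfies $v<u(z)<h(y)\le v'$ for a unique window $w=(v,v']$. Let $E_w$ be the set of short edges of $w$. Their endpoints $z$ lie in $Z_w$, so $|E_w|\le m|Z_w|$.

Let $\beta_t(w)$ count the pairs $(\phi,Q)$, with $\phi\in\{h,u\}$ and $Q$ a cube of side $t$, such that $J_\phi(Q)$ is nonempty and $\min J_\phi(Q)\in[v,v']$. We call $w$ \emph{good} if
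\begin{equation}\label{eq:good}
|E_w|\ge2^{-d-3}\delta mW
\qquad\text{and}\qquad
\beta_t(w)\le2^{13}\delta^{-2}(n/t)^{d-1}\ \text{ for all }t.
\end{equation}

\begin{claim}\label{clm:window}
Either Procedure A or B succeeds with probability at least $\delta/4$, or Procedure C chooses a good window with probability $\Omega(\delta^2)$.
\end{claim}

\begin{proof}
Suppose that at least $\delta mN/4$ sound edges have $\overline u(z)>u(z)$. They have at least $\delta N/4$ distinct endpoints $z$, and Procedure A succeeds on each. Suppose instead that at least $\delta mN/4$ sound edges have a pivot value in $[u(z),h(y))$. This value exceeds $g(y)$, so Procedure B succeeds on each of their at least $\delta N/4$ endpoints $y$.

Otherwise, at least $\delta mN/4$ edges are short. There are at most $K+1\le2^dn$ windows, so those violating the first condition in~\eqref{eq:good} hold at most $\delta mN/8$ short edges. By the Cauchy--Schwarz inequality, the number of windows satisfying that condition is at least
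\[
\frac{(\delta mN/8)^2}{\sum_w|E_w|^2}\ge\frac{(\delta mN/8)^2}{8m^2NW}=\frac{\delta^2n}{512}.
\]
A real number lies in $[v,v']$ for at most two windows. Hence $\sum_w\beta_t(w)\le4(n/t)^d$, and
\[
\sum_w\sum_t\beta_t(w)\,t^{d-1}\le4N\sum_t\frac1t\le8N .
\]
A window violating the second condition contributes more than $2^{13}\delta^{-2}W$ to this sum, so there are at most $\delta^2n/1024$ such windows. At least $\delta^2n/1024$ windows are therefore good. Each window is chosen with probability at least $1/(2^dn)$.
\end{proof}

\subsubsection{The cost of the search}

\begin{claim}\label{clm:cost}
For a good window, the expected number of evaluations in the search of Procedure C, run without a budget, is $O(\delta^{-3}\rho W)$ if $d\ge3$ and $O(\delta^{-3}\rho W\log^3n)$ if $d=2$.
\end{claim}

\begin{proof}
Fix $\phi$. Call a cube $Q$ \emph{open} if $J_\phi(Q)$ meets $w$ and neither $Q$ nor any of its ancestors is in conflict. This does not depend on the pruning. Every visited cube other than the root is a kept child of an open cube.

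We bound the number of open cubes of side $t$. At most $\beta_t(w)$ of them have $\min J_\phi(Q)\in[v,v']$. Each of the others has $\min J_\phi(Q)<v<\max J_\phi(Q)$, so it straddles and so do all its ancestors. We claim that no diagonal contains two cubes of this second kind. Suppose that $Q$ and $Q+Dt\one$ are such cubes, where $D\ge1$, and let $2^j\le D<2^{j+1}$. For every integer $i$,
\[
\lfloor(i+D)/2^j\rfloor-\lfloor i/2^j\rfloor\in\{1,2\}.
\]
So the cubes of side $2^jt$ containing $Q$ and $Q+Dt\one$ differ by $2^jt\omega$ for some $\omega\in\{1,2\}^d$. Both straddle, so the first is in conflict. This contradicts the openness of $Q$.

Thus there are at most $\beta_t(w)+d(n/t)^{d-1}=O(\delta^{-2}(n/t)^{d-1})$ open cubes of side $t$. The expected number of visited cubes of side $t$ is consequently $O(\delta^{-2}p_t(n/t)^{d-1})$. A visit takes $O(\delta^{-1}\log^2(2t))$ evaluations, and this also covers the evaluations at recorded points. The expected total is
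\[
O\Bigl(\delta^{-3}\rho W\sum_tt^{\theta-(d-1)}\log^2(2t)\Bigr).
\]
The exponent $\theta-(d-1)$ is at most $-1/5$ for $d\ge3$, and it is $0$ for $d=2$.
\end{proof}

\subsubsection{Finding a collision}

\begin{claim}\label{clm:coll}
Let $F\subseteq[n]^d\times[n]^d$ have maximum degree at most $m$ and at least $\alpha mW$ edges, where $0<\alpha\le1$. Apply independent random prunings to its two sides. The probability that some edge has both endpoints kept is $\Omega(\alpha)$ if $d\ge3$, and $\Omega(\alpha/\log^2n)$ if $d=2$.
\end{claim}

\begin{proof}
Let $X$ count the edges with both endpoints kept, so that $\E X=\rho^2|F|$. Write $t(y,y')$ for the side of the smallest cube containing $y$ and $y'$. If $t(y,y')=t$, then both points are kept with probability $p_t(\rho/p_t)^2=\rho^2/p_t$. Therefore
\[
\frac{\E X^2}{(\E X)^2}=\frac1{|F|^2}\sum_{(y,z)\in F}\ \sum_{(y',z')\in F}\frac1{p_{t(y,y')}\,p_{t(z,z')}} .
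\]
Fix $(y,z)$. At most $\min(mt^d,|F|)$ edges $(y',z')$ have $t(y,y')=t$, and likewise for $t(z,z')=t$. The number of edges with both $t(y,y')=t$ and $t(z,z')=t'$ is at most
\[
\Gamma(t,t')=\min\bigl(m(tt')^{d/2},\ (tt')^d\bigr).
\]
The first bound is the geometric mean of $mt^d$ and $mt'^d$, and the second counts all pairs of points in the two cubes. Using $1/p_t\le1+\rho^{-1}t^{-\theta}$ and $|F|\ge\alpha mW$, we get
\begin{equation}\label{eq:second}
\frac{\E X^2}{(\E X)^2}\le1+\frac2\rho\sum_tt^{-\theta}\min\Bigl(\frac{t^d}{\alpha W},1\Bigr)+\frac1{\rho^2\alpha mW}\sum_{t,t'}\frac{\Gamma(t,t')}{(tt')^\theta}.
\end{equation}

As $0<\theta<d$, the terms of the first sum decay geometrically on both sides of $t^d=\alpha W$. So the middle term of~\eqref{eq:second} is $O(\rho^{-1}(\alpha W)^{-\theta/d})$. For $d=2$ this is $O(\alpha^{-1/2})$. For $d\ge3$ it is $O(\alpha^{-3/5}m^{1/20}W^{-1/10})=O(\alpha^{-3/5})$, since $m\le N\le W^2$.

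For the last term, first let $d\ge3$. Then
\[
\Gamma(t,t')\le\bigl(m(tt')^{d/2}\bigr)^{9/10}\bigl((tt')^d\bigr)^{1/10}=m^{9/10}(tt')^{11d/20}.
\]
Since $\theta=12d/20$, the double sum is $O(m^{9/10})$. As $\rho^2W=m^{-1/10}$, the last term is $O(1/\alpha)$. For $d=2$ we have $\Gamma(t,t')\le mtt'$ and $\rho^2W=1$, so the last term is $O(\alpha^{-1}\log^2n)$. The claim follows from $\Pr[X>0]\ge(\E X)^2/\E X^2$.
\end{proof}

\subsubsection{Completing the proof}\label{sec:finish}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $q_0$ be the bound in Claim~\ref{clm:cost}, and let $\xi_0$ be the bound in Claim~\ref{clm:coll} for $\alpha=2^{-d-3}\delta$. Give the search in Procedure C a budget of $2q_0/\xi_0$ evaluations.

Suppose that a good window $w$ is chosen, and ignore the budget for a moment. With probability at least $\xi_0$, some $(y,z)\in E_w$ has both endpoints kept. As the edge is short, $h(y)\in J_h(\{y\})\cap w$ and $u(z)\in J_u(\{z\})\cap w$. Hence the range $J_h$ of every cube containing $y$ meets $w$, and so does the range $J_u$ of every cube containing $z$. The search therefore either halts at a conflict or records both $y$ and $z$. In either case it finds a witness. By Markov's inequality, it exceeds the budget with probability at most $\xi_0/2$. So it succeeds within the budget with probability at least $\xi_0/2$.

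By Claims~\ref{clm:setup} and~\ref{clm:window}, the algorithm succeeds with probability $\Omega(\delta^2\xi_0)$, as stated. The budget is $O(\delta^{-4}\sqrt Wm^{-1/20})$ for $d\ge3$ and $O(\delta^{-4}\sqrt n\log^5n)$ for $d=2$. All remaining evaluations are bounded by~\eqref{eq:pivot}. For $d=2$, this is $O(\delta^{-1}\sqrt n\log^5n)$. For $d\ge3$, it is $O(\delta^{-1}W^{2/5})$, and $W^{2/5}\le\sqrt Wm^{-1/20}$ because $m\le W^2$.
\end{proof}

\section{Lower bounds for \texorpdfstring{$(1,3,2)$}{(1,3,2)}-freeness testers on hypergrids}\label{sec:lb}

As in~\cite{NRRS19,CNPV25}, we place a decreasing array of short intervals below an increasing array of points. To handle two-sided error, we let a hidden random bit decide whether a point falls inside its interval.

Let $n\ge4$ be arbitrary, and put $\nu=\lfloor n/4\rfloor\ge n/8$. The box $L=[2\nu]\times[\nu]^{d-1}$ is tiled by the \emph{dominoes}
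\[
D_p=\{(2p_1-1,p_2,\dots,p_d),\ (2p_1,p_2,\dots,p_d)\},\qquad p\in[\nu]^d .
\]
Let $R=\{n-\nu'+1,\dots,n\}^d$, where $\nu'\in\{\nu,2\nu\}$, and identify $R$ with $[\nu']^d$ by translation. Every point of $L$ precedes every point of $R$.

Let $A\colon[\nu]^d\to\mathbb N$ be injective and decreasing, and let $B\colon R\to\mathbb N$ be injective and increasing. We call their values \emph{keys}. Let $G$ be a set of keys that occur in both $A$ and $B$. Draw an independent uniform bit $c_j$ for each key $j$, and define $f$ as follows.
\begin{itemize}
\item If $A(p)=j$, the two points of $D_p$ get the values $8j+4c_j+1$ and $8j+4c_j+3$, in this order.
\item If $B(z)=j$, then $f(z)=8j+4c'_j+2$.
\item All other points get the value $0$.
\end{itemize}
In the distribution $\mathcal D_{\rm yes}$ we set $c'_j=1-c_j$ for all $j$. In $\mathcal D_{\rm no}$ we set $c'_j=c_j$ for $j\in G$, and $c'_j=1-c_j$ for $j\notin G$. A tester \emph{collides} if it queries a point of $L$ and a point of $R$ with the same key $j\in G$.

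\begin{lemma}\label{lem:lb}
Let $A$ and $B$ be random and independent of the bits, and let $G$ be a fixed set with $|G|\ge\nu^d/2$. For $\eps\le2^{-3d-1}$, every $\eps$-tester collides with probability at least $1/3$ on $\mathcal D_{\rm yes}$.
\end{lemma}

\begin{proof}
Suppose that $(x,y,z)$ is a $(1,3,2)$-appearance in a function from $\mathcal D_{\rm yes}$. Then $f(y)>f(z)>0$, so $y,z\in L\cup R$. The set $R$ is closed upwards and $f$ increases on it, so $y\in L$. The set $L$ is closed downwards, so $x\in L$. Since $A$ is decreasing and $f(x)<f(y)$, the points $x$ and $y$ form a domino. If its key is $j$, then $f(z)=8j+4c_j+2$, a value that does not occur. Thus $\mathcal D_{\rm yes}$ is supported on $(1,3,2)$-free functions.

In $\mathcal D_{\rm no}$, the keys in $G$ give $|G|\ge2^{-3d-1}N$ disjoint appearances. So every function in its support is $\eps$-far.

Now fix $A$, $B$, and the coins of the tester. A transcript without a collision reveals at most one of $c_j,c'_j$ for each $j\in G$, and each of these bits is uniform. Such a transcript has the same probability under both distributions. The two acceptance probabilities therefore differ by at most the probability of a collision.
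\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Consider a tester that makes $q$ queries.

\emph{Adaptive testers.} The bound is trivial for $d=1$, so let $d\ge2$ and take $\nu'=\nu$. Split $[\nu]^d$ into at most $d\nu$ \emph{levels} according to the sum of the coordinates. Let $\rk\colon[\nu]^d\to[\nu^d]$ number the points level by level, starting from the lowest. Let $\sigma$ and $\sigma'$ be independent uniform permutations of $[\nu]^d$ that preserve each level, and put
\[
A(p)=\rk\bigl(\sigma((\nu+1)\one-p)\bigr),\qquad B(z)=\rk(\sigma'(z)).
\]
Levels are antichains, so $A$ is decreasing and $B$ is increasing. Let $G$ consist of the keys of all levels of size at least $\ell=\nu^{d-1}/(2d)$. The other levels hold at most $\nu^d/2$ points in total, so $|G|\ge\nu^d/2$.

Condition on all the bits. A query to a new domino, or to a new point of $R$, reveals a key that is uniform among the keys of its level not yet seen on the same side. If the level contributes to $G$, there are at least $\ell-q$ such keys, and at most $q$ of them have been seen on the other side. So, if $q<\ell$, the tester collides with probability at most $q^2/(\ell-q)$. Lemma~\ref{lem:lb} gives $q=\Omega(\sqrt\ell)=\Omega(n^{(d-1)/2})$.

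\emph{Nonadaptive testers.} Take $\nu'=2\nu$, and let $\rk$ be the lexicographic rank on $[3\nu]^d$. For a uniform shift $\zeta\in[\nu]^d$, put
\[
A(p)=\rk\bigl((2\nu+1)\one-p\bigr),\qquad B(z)=\rk(z+\zeta).
\]
We have $A(p)=B(z)$ exactly when $z=(2\nu+1)\one-p-\zeta$, and this point always lies in $[2\nu]^d$. So we may let $G$ consist of all $\nu^d$ keys of $A$. A fixed pair $(p,z)$ has equal keys with probability at most $\nu^{-d}$. Hence a nonadaptive tester collides with probability at most $q^2/\nu^d$, and Lemma~\ref{lem:lb} gives $q=\Omega(n^{d/2})$.
\end{proof}

\end{document}
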